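\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}

\title[Deformation quantization with singularities]{Deformation quantization with singularities and differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the solvability in $k[x_1,\dots,x_d]\hh$ of any system of algebraic partial differential equations is equivalent to the existence of a star product on an irreducible affine Poisson variety. It follows that quantizability of Poisson varieties is $\Sigma^1_1$-complete, and that some quantizable varieties have no computable star product.
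\end{abstract}
\maketitle

\section{Introduction}

A Poisson bracket on a smooth affine variety over a field $k$ of characteristic zero can always be quantized, by Kontsevich's formality theorem \cite{K,Y}. On an affine space one can also describe the quantized algebra by deforming the commutation relations of the coordinates, as was conjectured by Shoikhet and proved by Calaque, Felder and Rossi \cite{CFR}.

\medskip

A singular variety has further relations, and these have to be deformed too. Kontsevich asked what can be said in this case \cite[Subsection 4.1]{K2}. Quantizations exist for affine toric varieties \cite{F} and for local complete intersections \cite{P}, whereas Mathieu \cite{M} found Poisson algebras which have none. One would like a criterion which separates the two cases, and a formula for the star product when there is one. We show that no effective criterion and no effective formula exist. The reason is that the existence problem for star products is universal.

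\medskip

The starting point is the class of algebras used by Mathieu. For a Lie algebra $\mathfrak g$, the space $k\oplus\mathfrak g$ with $\mathfrak g\cdot\mathfrak g=0$ is a Poisson algebra. If $\mathfrak g$ consists of the $3\times3$ matrices over an associative algebra $B$, then $\hbar$ times the matrix product is a quantization. It turns out that every quantization gives back a formal deformation of $B$.

We now replace $k$ by a polynomial ring $R$ in the center of $B$, and give $R$ a non-zero bracket with $\mathfrak g$. The deformation of $B$ is then forced to shift the structure constants of $B$, which are elements of $R$. For a suitable $B$ the deformed structure constants must satisfy any equations we like. Finally we remove the nilpotents, by gluing the dual of a Lie algebra to itself along $\mathrm{Spec}(R\oplus\mathfrak g)$.

By a \emph{differential system} $\Sigma$ we mean finitely many equations
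\begin{equation}\label{eq-sys}
F_a\Big(x_1,\dots,x_d,\ \hbar,\ y_j,\ \frac{\partial y_j}{\partial x_i}\Big)=0
\end{equation}
in unknowns $y_1,\dots,y_m$, where $d\geq1$ and the $F_a$ are polynomials with rational coefficients. Equations of higher order take this form after adding unknowns.

\begin{Thm}[see Theorem \ref{t-univ}]\label{main}
From a differential system $\Sigma$ one can compute a finitely generated Poisson algebra $P$ over $\mathbb Q$ such that, for every field $k$ of characteristic zero, $P\otimes k$ admits a deformation quantization if and only if $\Sigma$ has a solution in $k[x_1,\dots,x_d]\hh$. The algebra $P\otimes k$ is a domain, and its normalization is a polynomial ring with a linear Poisson bracket.
\end{Thm}

Recall that a set of natural numbers is $\Sigma^1_1$ if it can be defined by an existential quantifier over sequences of natural numbers, followed by an arithmetical formula. This class contains the recursively enumerable sets and their complements, and its complete members lie outside the whole arithmetical hierarchy \cite[Chapter 16]{Ro}.

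\begin{Thm}[see Theorem \ref{t-fam} and Corollary \ref{c-compl}]\label{main2}
Every $\Sigma^1_1$ subset of $\mathbb N$ is the set of quantizable fibers of a flat family of irreducible affine Poisson varieties over the affine line. The problem of deciding whether an affine Poisson variety defined over $\mathbb Q$ can be quantized is $\Sigma^1_1$-complete. Some of these varieties have star products over $\mathbb Q$, but no computable one.
\end{Thm}

\begin{Rem}
The encoding of algebraic equations by points and lines goes back to von Staudt, and underlies the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{V}. Those theorems concern moduli spaces of finite type, while the unknowns here are functions. Our algebra $B$ is modelled on the diagram algebras of Gerstenhaber and Schack \cite{GS}. We recover it from its Lie algebra of matrices in the spirit of Martindale \cite{Ma}. The devices for expressing arithmetic by differential equations are adapted from Denef and Lipshitz \cite{DL}.
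\end{Rem}

Section \ref{s-2} follows the construction in four steps. We pass from $\Sigma$ to a system of difference equations, then to an associative algebra, then to a Poisson algebra with nilpotents, and at last to a variety. In Section \ref{s-3} we apply the result to three kinds of systems, the last of which yields Theorem \ref{main2}.

\section{A Poisson variety attached to a differential system}\label{s-2}

\subsection{Flat deformations and elementary systems}\label{ss-2-1}
Throughout, $k$ is a field of characteristic zero. Let $1\leq n\leq\infty$, with the convention $\hbar^\infty=0$. We call a $k\hh/(\hbar^n)$-module \emph{flat} if it is isomorphic to $V\hh/(\hbar^n)$ for a vector space $V$. For $n=\infty$ this means complete and torsion-free. \emph{Reduction} always means reduction modulo $\hbar$. We use the following form of Nakayama's lemma without further mention: a map of flat modules is bijective, split injective or split surjective as soon as its reduction is bijective, injective or surjective, respectively.

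Let $n\geq2$. A \emph{quantization modulo $\hbar^n$} of a Poisson algebra $P$ is a flat associative unital $k\hh/(\hbar^n)$-algebra with reduction $P$, in which $\hbar^{-1}[a,b]$ reduces to the Poisson bracket. For $n=\infty$ we speak simply of a \emph{quantization}.

Put
\[
S_n=k[x_1,\dots,x_d]\hh/(\hbar^n),\qquad R=S_1=k[x_1,\dots,x_d].
\]
For $1\leq i\leq d$, let $\sigma_i$ be the automorphism of $S_n$ which sends $x_i$ to $x_i+\hbar$ and fixes $\hbar$ and the other variables. Let $\sigma_0$ be the identity.

From now on a differential system may also contain \emph{initial conditions} $y_j\equiv c_j \bmod\hbar$, with $c_j\in k$, for some of its unknowns.

\begin{Def}\label{d-elem}
An \emph{elementary system} $E$ consists of a finite set $Z$ of symbols, an initial value $z^0\in R$ for each $z\in Z$, and finitely many equations of the forms
\[
a+b=c,\qquad ab=c,\qquad \sigma_i(a)=b\qquad(a,b,c\in Z,\ 0\leq i\leq d),
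\]
all satisfied in $R$ by the initial values. We require that $Z$ contain symbols $\one,\tau,X_i,Y_i$ $(1\leq i\leq d)$ with initial values $1,0,x_i,x_i$, and that the equations include
\begin{gather*}
\one z=z,\qquad z\one=z,\qquad \sigma_0(z)=z\qquad(z\in Z),\\
\sigma_i(\one)=\one,\quad \sigma_i(\tau)=\tau,\quad \sigma_i(X_j)=X_j\ \ (j\neq i),\quad \sigma_i(X_i)=Y_i,\quad X_i+\tau=Y_i .
\end{gather*}
A \emph{solution in $S_n$} is a map $Z\to S_n$ which reduces to the initial values, sends $\one,\tau,X_i$ to $1,\hbar,x_i$, and satisfies the equations.
\end{Def}

In particular the initial values are the unique solution in $S_1$.

\begin{Lem}\label{l-elem}
From a differential system $\Sigma$ one can compute an elementary system $E$, in twice as many variables, with the following properties. If $\Sigma$ is solvable modulo $\hbar^n$, then so is $E$. For $n=\infty$ the converse holds too.
\end{Lem}

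\begin{proof}
We first remove the derivatives by a familiar device from the theory of Artin approximation, see \cite{R}. Introduce variables $x'_i$ and unknowns $y_{ji},y'_j,w_{jil}$. Require that $y_j$ and $y_{ji}$ be fixed by the shifts of the $x'$-variables, that $y'_j$ be fixed by the shifts of the $x$-variables, and that
\[
y'_j=y_j+\sum_i(x'_i-x_i)y_{ji}+\sum_{i,l}(x'_i-x_i)(x'_l-x_l)w_{jil}.
\]
Replace $\partial y_j/\partial x_i$ by $y_{ji}$ in \eqref{eq-sys}. By Taylor's formula, a solution of $\Sigma$ modulo $\hbar^n$ extends to a solution of the new system. Conversely let $n=\infty$. A series fixed by $\sigma_i$ does not depend on $x_i$, since $\sigma_i-1$ is $\hbar\partial_i$ times an invertible operator. Setting $x'=x$ we find $y'_j=y_j(x')$. Differentiating in $x'_i$ at $x'=x$ we then find $y_{ji}=\partial y_j/\partial x_i$.

An unknown with an initial condition becomes a symbol with that initial value. Every other unknown $y$ is replaced by $z/\hbar$, where $z$ is a symbol with $z^0=0$. The invariance conditions take the form $\sigma_i(z)=z$. Multiply each polynomial equation by a non-zero integer and by a large power of $\hbar$. It becomes $G=0$, where $G$ is a polynomial over $\mathbb Z$ in $\tau$, the $X_i$ and the new symbols, which vanishes at the initial values.

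Write $G=G^+-G^-$, where $G^\pm$ are non-zero and have non-negative coefficients. Each of them is built from the symbols by finitely many additions and multiplications. We introduce a symbol, with the evident initial value, and an equation for each of these operations. If $g^\pm$ are the symbols for $G^\pm$, we impose $\one g^+=g^-$. Adding the symbols and equations required by Definition \ref{d-elem} completes $E$.
\end{proof}

\subsection{Plane configurations and deformation of bimodules}\label{ss-2-2}
Fix an elementary system $E$ and a solution $\mathbf z$ in $S=S_n$. We denote a symbol and its value by the same letter. We shall construct a category with finitely many objects. The direct sum of its morphism spaces, with composition as product, will be an algebra $B(\mathbf z)$.

Let $\Pi$ be a finite poset with a largest element $T$. Suppose given submodules $M_v\subset S^3$, $v\in\Pi$, with $M_T=S^3$ and $M_u\subset M_v$ for $u\leq v$. These data define an $S$-linear category with objects $\Pi\sqcup\{o\}$ and morphisms
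\[
\Hom(o,o)=S,\qquad \Hom(o,v)=M_v,\qquad \Hom(u,v)=S\quad(u\leq v).
\]
All other morphism spaces are zero, and composition is multiplication. We use this construction in two ways.

\medskip
\noindent\emph{The plane.} The \emph{points} are the standard basis vectors $e_1,e_2,e_3$ of $S^3$, the vectors
\[
p_{ij}(z)=e_i-e_jz\qquad(z\in Z,\ i\neq j),
\]
and one vector $s=e_1-e_2a-e_3b$ for each equation $a+b=c$. Points with different labels are regarded as different, even if their vectors agree. We record the following incidences:
\begin{enumerate}
\item[(I1)] $p_{ij}(z)\in\langle e_i,e_j\rangle$;
\item[(I2)] $p_{il}(c)\in\langle p_{ij}(a),p_{jl}(b)\rangle$, for each equation $ab=c$ and $\{i,j,l\}=\{1,2,3\}$;
\item[(I3)] $s\in\langle p_{12}(a),e_3\rangle$, $s\in\langle p_{13}(b),e_2\rangle$ and $s\in\langle p_{13}(c),p_{23}(\one)\rangle$, for each equation $a+b=c$.
\end{enumerate}
They hold because $\mathbf z$ is a solution. In each incidence $p\in\langle q,r\rangle$ the vectors $q,r$ are part of a basis of $S^3$. The poset consists of the points, of one \emph{line} $\ell>p,q,r$ for each recorded incidence, and of $T$. We put $M_p=Sp$ and $M_\ell=Sq+Sr$. Let $C$ be the resulting category and $C'$ a second copy of it.

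\medskip
\noindent\emph{The links.} For $0\leq i\leq d$, take the points $e_1,e_2$ and one point $q$ with vector $p_{12}(a)$ for each equation $\sigma_i(a)=b$. Add a largest element and no lines. Let $G_i$ be the resulting category, and write $o_i,T_i$ for its objects $o,T$. There are functors
\[
\alpha_i\colon G_i\to C,\qquad \beta_i\colon G_i\to C'.
\]
Both send $o_i,T_i,e_1,e_2$ to the corresponding objects of the plane. The functor $\alpha_i$ sends $q$ to $p_{12}(a)$ and is the identity on morphisms. The functor $\beta_i$ sends $q$ to $p_{12}(b)$ and acts on morphisms by $\sigma_i$.

\medskip

To the disjoint union of $C,C',G_0,\dots,G_d$ we add the bimodules of morphisms
\[
\Hom(g,c)=\Hom_C(\alpha_ig,c),\qquad \Hom(g,c')=\Hom_{C'}(\beta_ig,c')
\]
for $g\in G_i$, $c\in C$, $c'\in C'$. The morphisms of $G_i$ act on them through $\alpha_i$ and $\beta_i$. This defines $B(\mathbf z)$.

The map $s\mapsto\sum_v s\,\mathrm{id}_v$ embeds $S$ in $B(\mathbf z)$, which is a free left $S$-module of finite rank. For $1\leq j\leq d$, let $\delta_j$ act by $-1$ on the morphisms from $G_j$ to $C'$ and by $0$ on all others. The $\delta_j$ are commuting derivations, and
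\begin{equation}\label{eq-comm}
x_jb-bx_j=\hbar\,\delta_j(b),\qquad b\in B(\mathbf z).
\end{equation}

We write $B$ for the algebra given by the initial values. It is the reduction of every $B(\mathbf z)$, and $R$ is central in it. Its only central idempotents are $0$ and $1$, because the category is connected and each object has endomorphism ring $R$.

\begin{Prop}\label{p-rigid}
Let $\mathcal B$ be a flat $k\hh$-algebra with reduction $B$. Suppose that each $x_j$ has a lift $\xi_j\in\mathcal B$ such that the derivation $\hbar^{-1}[\xi_j,\cdot]$ reduces to $\delta_j$. Then $E$ has a solution in $S_\infty$.
\end{Prop}

\begin{proof}
Lift the $\mathrm{id}_v$ to orthogonal idempotents $\epsilon_v\in\mathcal B$ with sum $1$. Then $\cH(u,v)=\epsilon_v\mathcal B\epsilon_u$ is flat, with reduction $\Hom(u,v)$.

\smallskip
\emph{Step 1: the incidences persist.} In the plane $C$ put $\cR=\cH(o,o)$ and $\cM=\cH(o,T)$. The ring $\cR$ deforms $R$, and $\cM$ is a right $\cR$-module. For $v\in\Pi$ choose a lift $g_v\in\cH(v,T)$ of $1$. Then $\cH(v,T)=g_v\cH(v,v)$, so
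\[
L_v:=g_v\cH(o,v)=\cH(v,T)\,\cH(o,v)
\]
does not depend on this choice. It is a right submodule of $\cM$, stable under left multiplication by $\cH(T,T)$. If $u\leq v$ we may choose $g_u\in g_v\cH(u,v)$, whence $L_u\subset L_v$.

Multiplication by $g_v$ on $\cH(o,v)$ has injective reduction. Hence $L_v$ is flat with reduction $M_v\subset R^3$, and any lift to $L_v$ of a basis of $M_v$ is an $\cR$-basis. In particular each point $p$ has a lift $\tilde p$ with $L_p=\tilde p\,\cR$. The $\tilde e_i$ form a basis of $\cM$, and every recorded incidence gives $\tilde p\in\tilde q\,\cR+\tilde r\,\cR$.

\smallskip
\emph{Step 2: the algebraic equations.} By (I1), after multiplying by units we may assume that
\[
\tilde p_{ij}(z)=\tilde e_i-\tilde e_jz_{ij},
\]
where $z_{ij}\in\cR$ reduces to $z^0$. By (I2), an equation $ab=c$ gives
\begin{equation}\label{eq-mult}
c_{il}=b_{jl}\,a_{ij}.
\end{equation}
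We choose the generators $\tilde e_2,\tilde e_3$ so that $\one_{12}=\one_{13}=1$. Then \eqref{eq-mult} for $\one\one=\one$ shows that all $\one_{ij}$ equal $1$. The equations $z\one=z$ and $\one z=z$ now give $z_{il}=z_{ij}=z_{jl}$. So the six elements $z_{ij}$ have a common value $\tilde z$.

Next we show that $\tilde z$ is central. Let $r\in\cR$. The map $\cH(T,T)\to L_{e_1}$, $g\mapsto g\tilde e_1$, is bijective, so $g\tilde e_1=\tilde e_1r$ for some $g$. Write $g\tilde e_2=\tilde e_2r'$. Since $g$ preserves $L_{p_{12}(z)}$, we have $r'\tilde z=\tilde zr$ for all $z$. Taking $z=\one$ gives $r'=r$, as wanted.

The central elements $\hbar$ and $\tilde X_i$ generate $\cR$ topologically, so $\cR$ is commutative. Thus \eqref{eq-mult} reads $\tilde a\tilde b=\tilde c$.

For an equation $a+b=c$, normalize $\tilde s$ so that its first coordinate is $1$. The first two incidences in (I3) give $\tilde s=\tilde e_1-\tilde e_2\tilde a-\tilde e_3\tilde b$. The third gives $\tilde s=\tilde p_{13}(c)-\tilde p_{23}(\one)\tilde a$. Therefore $\tilde a+\tilde b=\tilde c$.

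The same arguments apply to $C'$. We mark the resulting data with a prime.

\smallskip
\emph{Step 3: the links give automorphisms.} Fix $i$. Define $\cR_i$, $\cM_i$, $g_q$ and $L_q$ for $G_i$ as in Step 1. Choose lifts $u\in\cH(o_i,o)$ and $w\in\cH(T_i,T)$ of $1$. The formulas
\[
\phi_i(r)u=ur,\qquad \theta(m)u=wm
\]
define an algebra isomorphism $\phi_i\colon\cR_i\to\cR$ and a $\phi_i$-semilinear bijection $\theta\colon\cM_i\to\cM$. Indeed, all the multiplication maps involved have bijective reductions. Both $\phi_i$ and $\theta$ reduce to the identity.

Let $q$ be a point of $G_i$, let $p=\alpha_i(q)$, and let $f\in\cH(q,p)$ lift $1$. Each of $wg_q$ and $g_pf$ generates $\cH(q,T)$ as a right $\cH(q,q)$-module. Hence
\[
wL_q=g_pf\,\cH(o_i,q)=g_p\,\cH(o_i,p)=g_p\,\cH(o,p)u=L_pu ,
\]
that is, $\theta(L_q)=L_p$.

In the same way, lifts $u'\in\cH(o_i,o')$ and $w'\in\cH(T_i,T')$ give $\phi'_i$ and $\theta'$. Put $\psi_i=\phi'_i\phi_i^{-1}\colon\cR\to\cR'$. The $\psi_i$-semilinear map $\theta'\theta^{-1}$ sends $\tilde e_1$ to $\tilde e'_1\mu_1$ and $\tilde e_2$ to $\tilde e'_2\mu_2$, for units $\mu_1,\mu_2$. For each equation $\sigma_i(a)=b$ it sends $L_{p_{12}(a)}$ to $L'_{p_{12}(b)}$, so that
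\[
\mu_2\,\psi_i(\tilde a)=\tilde b'\mu_1 .
\]
The equation $\sigma_i(\one)=\one$ gives $\mu_1=\mu_2$. Since $\cR'$ is commutative, $\psi_i(\tilde a)=\tilde b'$. In particular $\psi_0(\tilde z)=\tilde z'$ for all $z$. The automorphism $\gamma_i=\psi_0^{-1}\psi_i$ of $\cR$ therefore satisfies
\begin{equation}\label{eq-shift}
\gamma_i(\tilde a)=\tilde b\quad\text{for every equation }\sigma_i(a)=b .
\end{equation}

\smallskip
\emph{Step 4: the automorphisms are shifts.} Fix $j\geq1$ and write $\eta_v=\epsilon_v\xi_j\epsilon_v$. We apply the hypothesis to the elements $u,u'$ chosen for $G_i$. Modulo $\hbar^2$, and with $\delta_{ij}$ the Kronecker symbol, we get
\[
\eta_ou-u\eta_{o_i}\equiv0,\qquad \eta_{o'}u'-u'\eta_{o_i}\equiv-\hbar\delta_{ij}u'.
\]
Thus $\psi_i(\eta_o)\equiv\eta_{o'}+\hbar\delta_{ij}$, and so $\gamma_j(\eta_o)\equiv\eta_o+\hbar$. Now $\tilde X_j-\eta_o\in\hbar\cR$, and $\gamma_j$ reduces to the identity. It follows that
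\[
\tilde\tau=\gamma_j(\tilde X_j)-\tilde X_j\equiv\hbar\mod\hbar^2 .
\]
Consequently $x_i\mapsto\tilde X_i$, $\hbar\mapsto\tilde\tau$ defines a continuous isomorphism of $k$-algebras $S_\infty\to\cR$, inducing the identity on $R$. By \eqref{eq-shift}, $\gamma_i$ fixes $\tilde\tau$ and sends $\tilde X_j$ to $\tilde X_j+\delta_{ij}\tilde\tau$. So the isomorphism identifies $\sigma_i$ with $\gamma_i$, and the preimages of the $\tilde z$ solve $E$.
\end{proof}

\subsection{Matrices and Poisson algebras with a square-zero ideal}\label{ss-2-3}
Let $\mathfrak g=\mathrm M_3(B)$. We make the $R$-module
\[
N=R\oplus\mathfrak g
\]
into a commutative $R$-algebra by setting $\mathfrak g\cdot\mathfrak g=0$. For $r,r'\in R$ and $a,b\in\mathfrak g$ put
\[
\{r,r'\}=0,\qquad \{r,a\}=\sum_j\frac{\partial r}{\partial x_j}\,\delta_j(a),\qquad \{a,b\}=[a,b].
\]
The Jacobi identity holds because $R$ acts on $\mathfrak g$ by commuting derivations. The Leibniz rule holds because the $\delta_j$ and the commutator are $R$-linear and $\mathfrak g\cdot\mathfrak g=0$. So $N$ is a Poisson algebra, whether or not $E$ is solvable.

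A solution $\mathbf z$ in $S_n$ gives a flat associative algebra
\[
N(\mathbf z)=S_n\oplus\mathrm M_3(B(\mathbf z)),\qquad (s,a)(s',b)=(ss',\ sb+as'+\hbar\,ab).
\]
For $n\geq2$ it is a quantization of $N$ modulo $\hbar^n$, by \eqref{eq-comm}. The next result goes in the other direction. It makes no assumption on the shape of the quantization.

\begin{Prop}\label{p-matrix}
If $N$ has a quantization, then $E$ has a solution in $S_\infty$.
\end{Prop}

\begin{proof}
Let $A$ be a quantization, and let $G\subset A$ be the preimage of $\mathfrak g$. This is a two-sided ideal with $A/G=R$ and $GG\subset\hbar A$. Also $[A,G]\subset\hbar G$, since $\mathfrak g$ is a Poisson ideal.

\smallskip
\emph{Step 1: division by $\hbar$.} For $a,b\in G$, let $\rho(a,b)\in R$ be the class of $\hbar^{-1}ab$. Associativity gives
\[
\rho(a,b)\,\bar c=\rho(b,c)\,\bar a\qquad(a,b,c\in G),
\]
where the bar denotes reduction. If $\bar a=0$, then $\rho(a,b)=0$ because $G$ is an ideal. Otherwise we choose $\bar c$ linearly independent of $\bar a$ in the free $R$-module $\mathfrak g$, and again $\rho(a,b)=0$. Hence $GG\subset\hbar G$.

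It follows that $\mathcal D=\hbar^{-1}G$ is a flat subalgebra of $A[\hbar^{-1}]$ containing $A$. Its reduction $D=\mathcal D/G$ contains $R$ as a central subalgebra. The map
\[
\nu\colon D\to\mathfrak g,\qquad \hbar^{-1}a\mapsto\bar a,
\]
is a surjective $R$-linear Lie homomorphism with kernel $R$. Choose lifts $\hat x_j\in A$ of the $x_j$. The derivation $\hbar^{-1}[\hat x_j,\cdot]$ of $\mathcal D$ reduces to a derivation $\Delta_j$ of $D$, and $\nu\Delta_j=\delta_j\nu$.

\smallskip
\emph{Step 2: matrix units.} By Whitehead's lemmas, $\mathfrak{sl}_3(k)\subset\mathfrak g$ lifts to a Lie subalgebra of $D$, and $D\cong R\oplus\mathfrak g$ as a module over it. Denote the lift by $X\mapsto\hat X$. Thus $D$ is a direct sum of adjoint and trivial modules, and all its weights are roots or zero.

In particular $\hat X^2=0$ for each root vector $X$. The $\mathfrak{sl}_2$-relations then give $\hat H^3=\hat H$ for each coroot $H$. By the PBW theorem, the unital subalgebra $U\subset D$ generated by the $\hat X$ is finite dimensional. By Weyl's theorem it is semisimple. Root vectors have square zero on its simple modules, so these are among $V_0=k$, $V_+=k^3$ and $V_-=(k^3)^*$.

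Let $1=\pi_0+\pi_++\pi_-$ be the corresponding central idempotents of $U$, some of which may vanish. The $\mathfrak{sl}_3$-module $\pi_aD\pi_b$ is a sum of copies of $V_a\otimes V_b^*$. For $a\neq b$ its weights lie outside the root lattice, so it is zero. Therefore
\[
D=D_0\times\mathrm M_3(D_+)\times\mathrm M_3(D_-),\qquad \hat X=(0,X,-X^t),
\]
for some algebras $D_0,D_\pm$.

\smallskip
\emph{Step 3: identification with $B$.} The map $a\mapsto-a^t$ is a Lie isomorphism $\mathrm M_3(D_-)\to\mathrm M_3(D_-^{\rm op})$. So $\nu$ induces a Lie homomorphism
\[
\mathrm M_3(D_+\times D_-^{\rm op})\to\mathrm M_3(B),
\]
which is the identity on $\mathfrak{sl}_3(k)$. It is bijective on the adjoint isotypic components, since $R$ and $D_0$ are trivial modules. By Schur's lemma it acts on these components as $\mathrm{id}_{\mathfrak{sl}_3}\otimes f$, for a linear bijection
\[
f\colon D_+\times D_-^{\rm op}\to B .
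\]
The identity $[E_{12}a,E_{23}b]=E_{13}ab$, where the $E_{ij}$ are matrix units, shows that $f$ is an algebra isomorphism.

As $B$ has no non-trivial central idempotents, one of $D_\pm$ is zero. The opposite algebra of $A$, with $-\hbar$ in place of $\hbar$, is another quantization of $N$. Passing to it replaces $(D,\nu,\hat X)$ by $(D^{\rm op},-\nu,-\hat X)$, and so exchanges the two matrix factors. We may therefore assume $D_-=0$. Then $f\colon D_+\to B$ is an isomorphism of $R$-algebras.

\smallskip
\emph{Step 4: the derivations.} We have $\nu\Delta_j(\hat X)=\delta_j(X)=0$, so $\Delta_j(\hat X)$ is central. Since $\mathfrak{sl}_3$ is perfect, $\Delta_j(\hat X)=0$. Thus $\Delta_j$ vanishes on $U$, and acts on $\mathrm M_3(D_+)$ entrywise by a derivation of $D_+$. Evaluating $\nu\Delta_j=\delta_j\nu$ on $E_{12}a$, we see that $f$ identifies this derivation with $\delta_j$.

Lift $E_{11}\in\mathrm M_3(D_+)$ to an idempotent $\epsilon\in\mathcal D$. The flat algebra $\mathcal B=\epsilon\mathcal D\epsilon$ has reduction $D_+\cong B$. The element $\xi_j=\epsilon\hat x_j\epsilon$ lifts $x_j$, and $[\xi_j,b]=\epsilon[\hat x_j,b]\epsilon$ for $b\in\mathcal B$. So Proposition \ref{p-rigid} applies.
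\end{proof}

\subsection{Enveloping algebras and gluing}\label{ss-2-4}
For a Lie algebra $\mathfrak l$, let $\mathrm U_n(\mathfrak l)$ be the complete $k\hh/(\hbar^n)$-algebra generated by $\mathfrak l$ with the relations $ab-ba=\hbar[a,b]$. By the PBW theorem it is flat, and it quantizes the linear Poisson structure on the symmetric algebra $\mathrm S(\mathfrak l)=\mathrm U_1(\mathfrak l)$. The point of the following lemma is that the Lie algebra is chosen before any solution is known.

\begin{Lem}\label{l-lie}
There are a finite dimensional Lie algebra $\mathfrak l$, defined over $\mathbb Q$, and a surjective Poisson homomorphism $\mathrm S(\mathfrak l)\to N$, which lifts to a homomorphism $\mathrm U_n(\mathfrak l)\to N(\mathbf z)$ for every solution $\mathbf z$ of $E$ in $S_n$.
\end{Lem}

\begin{proof}
Let $\mathfrak L(\mathbf z)$ be the semidirect product of the abelian Lie algebra $\bigoplus_jkx_j$ with $\mathrm M_3(B(\mathbf z))$, where $x_j$ acts by $\delta_j$. It is a subspace of $N(\mathbf z)$, and $ab-ba=\hbar[a,b]$ holds in $N(\mathbf z)$ for $a,b\in\mathfrak L(\mathbf z)$. It contains the subalgebra
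\[
\mathfrak r=\bigoplus_jkx_j\oplus\bigoplus_v\mathrm M_3(k)\,\mathrm{id}_v .
\]

Each non-zero morphism space has a preferred basis as a left $S_n$-module: the element $1$, the vector of a point, the two vectors spanning a line, or $e_1,e_2,e_3$. Let $W$ be the direct sum of the spaces $\mathrm M_3(k)b$, where $b$ runs through the basis morphisms between distinct objects. Neither $\mathfrak r$ nor the $\mathfrak r$-module $W$ depends on $\mathbf z$.

The category has no oriented cycles through distinct objects. Hence any product of $c$ elements of $W$ vanishes, where $c$ is the number of objects. Let $\mathfrak n$ be the free Lie algebra on $W$ modulo the brackets of length at least $c$, and let $\mathfrak l=\mathfrak r\ltimes\mathfrak n$. The inclusions of $\mathfrak r$ and $W$ extend to a Lie homomorphism $\mathfrak l\to\mathfrak L(\mathbf z)$. This gives $\mathrm U_n(\mathfrak l)\to N(\mathbf z)$, compatibly with reduction. For $n=1$ the map is Poisson, and it is onto because $\mathfrak r$ and $W$ generate $N$.
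\end{proof}

Let $I$ be the kernel of $\mathrm S(\mathfrak l)\to N$. Adjoin a Poisson central variable $t$, and define
\[
P=\{f\in\mathrm S(\mathfrak l)[t]:\ f(1)-f(0)\in I\}.
\]
This is a Poisson subalgebra of $\mathrm S(\mathfrak l)[t]$, hence a domain. It is generated by $\mathfrak l$, $t^2-t$, $t^3-t^2$ and the elements $tg$, where $g$ runs through a finite set of generators of $I$. The element $t$ is integral over $P$ and lies in its field of fractions. So the normalization of $P$ is $\mathrm S(\mathfrak l)[t]=\mathrm S(\mathfrak l\oplus kt)$.

Evaluation at $t=0$ gives a surjective Poisson homomorphism $P\to N$. The map $f\mapsto f(1)-f(0)$ gives an exact sequence of $P$-modules
\begin{equation}\label{eq-glue}
0\to P\to\mathrm S(\mathfrak l)[t]\to N\to0 .
\end{equation}

\begin{Prop}\label{p-glue}
If $P$ has a quantization, then so does $N$.
\end{Prop}

\begin{proof}
We recover $N$ as a local cohomology module. Choose linearly independent $w_1,w_2,w_3\in W\subset P$. For a $P$-module $M$ consider the \v Cech complex, in degrees $0$ to $3$,
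\[
K(M):\quad M\to\bigoplus_iM_{w_i}\to\bigoplus_{i<j}M_{w_iw_j}\to M_{w_1w_2w_3}.
\]
The $w_i$ are coordinates in the polynomial ring $\mathrm S(\mathfrak l)[t]$, so the complex of this ring has cohomology only in degree $3$. They are nilpotent in $N$, so $K(N)$ is $N$ in degree $0$. From \eqref{eq-glue} we obtain
\[
H^0(K(P))=0,\qquad H^1(K(P))\cong N,\qquad H^2(K(P))=0 .
\]

Let $A$ quantize $P$, and let $0\neq f\in P$. For finite $n$, consider the elements $s\in A/\hbar^nA$ which reduce to a power of $f$. They are not zero divisors, and they form a two-sided Ore set because $(\mathrm{ad}\,s)^n=0$; compare \cite{Ka}. The localization is flat, with reduction $P_f$. Passing to the limit over $n$, we get a complex $K(A)$ of $A$-bimodules, flat over $k\hh$, with reduction $K(P)$.

Put $H=H^1(K(A))$. The first differential of $K(A)$ has injective reduction, so it is split injective. Therefore $H$ is isomorphic to a direct summand of the module of $1$-cocycles, and is flat. Successive approximation gives $H^2(K(A))=0$. The long exact sequence for multiplication by $\hbar$ now shows that $H/\hbar H\cong N$, with $A$ acting on both sides through $P\to N$.

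Let $h\in H$ lift $1\in N$. Then $H=Ah=hA$. The left ideal $J=\{a\in A: ah=0\}$ annihilates $hA=H$, so it is two-sided. The algebra $A/J$ is isomorphic to $H$ as a left module. Hence it is flat, and its reduction is the quotient $N$ of $P$. Since $P\to N$ is Poisson, $A/J$ quantizes $N$.
\end{proof}

\begin{Rem}\label{r-base}
The constants in the initial conditions of $\Sigma$ enter the construction only through the initial values of $E$, and they do so polynomially. Hence $B$, $N$ and $P$ can be defined over any finitely generated $\mathbb Q$-algebra $K$ containing these constants. The algebra $N$ is free over $K$, so \eqref{eq-glue} splits over $K$. Thus $P$ is flat over $K$, and its formation commutes with base change. For $K=\mathbb Q$, elimination theory produces a finite presentation of $P$, together with the brackets of its generators, from $\Sigma$.
\end{Rem}

\begin{Thm}\label{t-univ}
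Let $\Sigma$ be a differential system, and let $N$ and $P$ be the Poisson algebras attached to the elementary system of Lemma \ref{l-elem}. The following are equivalent:
\begin{enumerate}
\item[$(i)$] $\Sigma$ has a solution in $k[x_1,\dots,x_d]\hh$;
\item[$(ii)$] $P$ has a quantization;
\item[$(iii)$] $N$ has a quantization.
\end{enumerate}
Moreover, if $\Sigma$ is solvable modulo $\hbar^n$ for some $n\geq2$, then $P$ has a quantization modulo $\hbar^n$.
\end{Thm}

\begin{proof}
Suppose that $\Sigma$ is solvable modulo $\hbar^n$, where $2\leq n\leq\infty$. By Lemma \ref{l-elem}, $E$ has a solution $\mathbf z$ in $S_n$. Extend the map of Lemma \ref{l-lie} to two homomorphisms
\[
\rho_0,\rho_1\colon\mathrm U_n(\mathfrak l\oplus kt)\to N(\mathbf z),\qquad \rho_0(t)=0,\quad\rho_1(t)=1 .
\]
The kernel of $\rho_1-\rho_0$ is a subalgebra. The reduction of $\rho_1-\rho_0$ is the surjection in \eqref{eq-glue}, so $\rho_1-\rho_0$ is split surjective. Its kernel is therefore flat with reduction $P$, and it quantizes $P$ modulo $\hbar^n$. This proves the last assertion, and that $(i)$ implies $(ii)$.

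By Proposition \ref{p-glue}, $(ii)$ implies $(iii)$. By Proposition \ref{p-matrix} and Lemma \ref{l-elem}, $(iii)$ implies $(i)$.
\end{proof}

Together with Remark \ref{r-base} for $K=\mathbb Q$, this proves Theorem \ref{main}.

\section{Examples}\label{s-3}
We now choose particular systems $\Sigma$. A \emph{Poisson variety over $\mathbb Q$} will mean a finitely generated Poisson $\mathbb Q$-algebra which remains a domain after every extension of the ground field.

\subsection{Rational points}\label{ss-3-1}
Let $Y$ be an affine scheme of finite type over $\mathbb Q$, and let $\Sigma$ consist of its equations. A solution in $k[x]\hh$ gives a point of $Y(k)$ on setting $x=\hbar=0$, and a point of $Y(k)$ is a constant solution. Theorem \ref{main} has the following consequence.

\begin{Cor}
There is a Poisson variety over $\mathbb Q$ which can be quantized over a field $k$ of characteristic zero if and only if $Y(k)\neq\emptyset$.
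\end{Cor}

For instance, $y^2+1=0$ gives a variety which can be quantized over $\mathbb C$ but not over $\mathbb R$.

\subsection{A variety without obstructions of finite order}\label{ss-3-2}
Take one variable $x$, unknowns $c,y,w,g$, and the equations
\[
\partial_xc=0,\qquad x\partial_xy=cy,\qquad y=1+(x-1)w,\qquad (1-\hbar x)(x\partial_xg-cg)=1 .
\]
Suppose that they hold in $k[x]\hh$. Then $y\neq0$, so some $x^m$ has a non-zero coefficient in $y$, and the second equation gives $c=m$. The last equation says that $x\partial_xg-mg=\sum_j\hbar^jx^j$. The coefficient of $x^m$ is $0$ on the left and $\hbar^m$ on the right, a contradiction.

Modulo $\hbar^n$, however, there is a solution with
\[
c=n,\qquad y=x^n,\qquad g=\sum_{j<n}\frac{\hbar^jx^j}{j-n}.
\]
By Theorem \ref{t-univ}, the associated variety can be quantized modulo every power of $\hbar$, but has no quantization over any field of characteristic zero.

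\subsection{One-parameter families}\label{ss-3-3}
We need two classical results from logic.

The first is Kleene's normal form \cite[Chapter 16]{Ro}. For a $\Sigma^1_1$ set $\mathcal S\subset\mathbb N$ there is a uniformly recursive family of trees $T_e$ of finite sequences of natural numbers, such that $e\in\mathcal S$ if and only if $T_e$ has an infinite branch.

The second is the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}. Every recursively enumerable subset of $\mathbb N^r$ is a projection of the set of zeros in natural numbers of a polynomial with integer coefficients.

\begin{Thm}\label{t-fam}
Let $\mathcal S\subset\mathbb N$ be a $\Sigma^1_1$ set. There is a finitely generated Poisson algebra $\mathcal P$, flat over $\mathbb Q[\lambda]$, with the following property. For every field $k$ of characteristic zero and every $e\in k$, the fiber $\mathcal P_e$ at $\lambda=e$ is a domain, and it has a quantization if and only if $e\in\mathcal S$.
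\end{Thm}

\begin{proof}
Consider the recursive set of triples $(e,a,b)$ such that $a$ codes a node of $T_e$ and $b$ codes an immediate successor of this node. Then $e\in\mathcal S$ if and only if there is a sequence $(a_n)_{n\geq0}$ with all $(e,a_n,a_{n+1})$ in this set. Take a Diophantine description of the set, and break it into single additions and multiplications. We obtain finitely many unknown sequences of natural numbers, and finitely many conditions of the forms
\begin{equation}\label{eq-seq}
a_n=1,\qquad a_n+b_n=c_n,\qquad a_nb_n=c_n,\qquad b_n=a_{n+1},
\end{equation}
each imposed for all $n\geq0$. One of the sequences is $(e_n)$, and one of the conditions is $e_n=e_{n+1}$. The possible values of $e_0$ are exactly the elements of $\mathcal S$.

We translate this into a differential system in $k[x,u,v]\hh$. Write $f\sim g$ for the equation
\[
f-g=(u\partial_u-v\partial_v)h,
\]
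where $h$ is a new unknown each time. It can be solved for $h$ if and only if $f$ and $g$ have the same coefficient of $u^nv^n$ for every $n$. Introduce unknowns $U,V$ with $(1-\hbar u)U=(1-\hbar v)V=1$.

For each sequence $(a_n)$ introduce unknowns $A,A',F,H$. By requiring the appropriate partial derivatives to vanish, we arrange that
\[
A=\sum_na_n\hbar^nu^n,\qquad A'=\sum_na'_n\hbar^nv^n,\qquad F=\sum_nf_n(x)\hbar^nv^n .
\]
A priori $a_n,a'_n\in k(\!(\hbar)\!)$ and $f_n\in k[x]\hh[\hbar^{-1}]$. Impose
\[
AV\sim UA',\qquad F=V+(x-1)H,\qquad AF\sim U\,x\partial_xF .
\]
These equations say that $a'_n=a_n$, $f_n(1)=1$ and $x\partial_xf_n=a_nf_n$. As in Subsection \ref{ss-3-2}, they force $a_n\in\mathbb N$. Conversely, every sequence of natural numbers gives a solution, with $f_n=x^{a_n}$.

With the same notation for the other sequences, the four conditions \eqref{eq-seq} are equivalent, in order, to
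\[
A=U,\qquad A+B=C,\qquad AB'\sim CV,\qquad \partial_u(A-\hbar uB)=0 .
\]
Finally, impose the initial condition $\sum_ne_n\hbar^nu^n\equiv\lambda\bmod\hbar$. For $\lambda=e\in k$, the resulting system is solvable in $k[x,u,v]\hh$ if and only if $e\in\mathcal S$. Let $\mathcal P$ be the associated algebra over $\mathbb Q[\lambda]$, as in Remark \ref{r-base}, and apply Theorem \ref{t-univ} to its fibers.
\end{proof}

A finitely presented commutative $\mathbb Q$-algebra $P$ has a computable monomial basis, obtained from a Gr\"obner basis. A quantization of $P\otimes k$ can be written as a star product $\sum_n\hbar^n\mu_n$ on $(P\otimes k)\hh$, where the $\mu_n$ are $k$-bilinear maps. For $k=\mathbb Q$, call the star product \emph{computable} if some algorithm computes $\mu_n(a,b)$ from $n$, $a$ and $b$.

\begin{Cor}\label{c-compl}
\begin{enumerate}
\item[$(i)$] Let $k$ be $\mathbb Q$, $\mathbb R$ or $\mathbb C$. The set of presentations of Poisson varieties over $\mathbb Q$ which can be quantized over $k$ is $\Sigma^1_1$-complete. In particular it is not decidable, and not even arithmetical.
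\item[$(ii)$] There is a Poisson variety over $\mathbb Q$ which has a star product over $\mathbb Q$, but no computable one.
\end{enumerate}
\end{Cor}

\begin{proof}
A star product is given by countably many structure constants, which can be coded by one sequence of natural numbers. The conditions on them are that each $\mu_n(a,b)$ be a finite sum, that the product be associative and unital, and that the classical limit be the given one. These conditions are arithmetical in the code. So the set in $(i)$ is $\Sigma^1_1$. By Theorem \ref{t-fam} and Remark \ref{r-base}, every $\Sigma^1_1$ set reduces to it through the computable map $e\mapsto\mathcal P_e$.

For $(ii)$, take a $\Sigma^1_1$ set $\mathcal S$ which is not arithmetical. Let $\mathcal S'\subset\mathcal S$ consist of those $e$ for which $\mathcal P_e$ has a computable star product. Then $e\in\mathcal S'$ if and only if there is a program which halts on all inputs and whose outputs satisfy the conditions above. Thus $\mathcal S'$ is arithmetical, and $\mathcal S'\neq\mathcal S$.
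\end{proof}

\subsection{A final remark}\label{ss-3-4}
The varieties $\mathrm{Spec}\,P$ are not normal, and Proposition \ref{p-glue} uses this in an essential way. The algebras $N$, which are equally universal by Theorem \ref{t-univ}, are free of finite rank over a polynomial ring. They are therefore Cohen--Macaulay, but they are not reduced. We have not proved an analogue of Theorem \ref{main} for normal varieties, and the present method does not decide whether one holds.

\begin{thebibliography}{99}

\bibitem{CFR} D.~Calaque, G.~Felder and C.~A.~Rossi, \emph{Deformation quantization with generators and relations}, J. Algebra 337 (2011), 1--12.

\bibitem{DL} J.~Denef and L.~Lipshitz, \emph{Power series solutions of algebraic differential equations}, Math. Ann. 267 (1984), 213--238.

\bibitem{F} M.~Filip, \emph{Hochschild cohomology and deformation quantization of affine toric varieties}, arXiv:1706.00580.

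\bibitem{GS} M.~Gerstenhaber and S.~D.~Schack, \emph{On the deformation of algebra morphisms and diagrams}, Trans. Amer. Math. Soc. 279 (1983), 1--50.

\bibitem{Ka} M.~Kapranov, \emph{Noncommutative geometry based on commutator expansions}, J. Reine Angew. Math. 505 (1998), 73--118.

\bibitem{K2} M.~Kontsevich, \emph{Deformation quantization of algebraic varieties}, Lett. Math. Phys. 56 (2001), 271--294.

\bibitem{K} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003), 157--216.

\bibitem{Ma} W.~S.~Martindale, \emph{Lie isomorphisms of primitive rings}, Proc. Amer. Math. Soc. 14 (1963), 909--916.

\bibitem{M} O.~Mathieu, \emph{Homologies associated with Poisson structures}, in: Deformation theory and symplectic geometry (Ascona, 1996), Kluwer, 1997, 177--199.

\bibitem{Mat} Yu.~Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem{Mn} N.~E.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

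\bibitem{P} J.~P.~Pridham, \emph{Quantisation of derived Poisson structures}, arXiv:1708.00496.

\bibitem{Ro} H.~Rogers, \emph{Theory of recursive functions and effective computability}, McGraw-Hill, 1967.

\bibitem{R} G.~Rond, \emph{Artin approximation}, arXiv:1506.04717.

\bibitem{V} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem{Y} A.~Yekutieli, \emph{Deformation quantization in algebraic geometry}, Adv. Math. 198 (2005), 383--432.

\end{thebibliography}

\end{document}
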